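\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem*{T1}{Theorem~\ref{main}}
\newtheorem*{T2}{Theorem~\ref{six}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\newcommand{\maintext}{Let $k\ge0$. Suppose that $w\ge h\ge k+2$ and
$wh-n\ge\max\{(k+1)(k+2),\,hk+2\}$. Then the inclusion
$SF_n(R_{w,h})\hookrightarrow F_n(\R^2)$ is $(k+1)$-connected. In particular, it is an
isomorphism on $H_k$ and a surjection on $H_{k+1}$.}
\newcommand{\sixtext}{Suppose that $w\ge h\ge3$ and $wh-n\ge6$. Then the inclusion
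$SF_n(R_{w,h})\hookrightarrow F_n(\R^2)$ is $2$-connected. In particular, it is an
isomorphism on $\pi_1$ and on $H_1$.}

\title{Collapsing the 15 Puzzle: a short proof of\\ homological stability in the space direction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gonz\'alez, Kahle, and Wawrykow proved that the ordered configuration spaces of $n$ unit squares in a $w$ by $h$ rectangle and of $n$ points in the plane have the same $k$-th homology when $w\ge h\ge k+2$ and $wh-n\ge\max\{(k+1)(k+2),hk+2\}$.
We give a short proof that removes grid squares one at a time by elementary collapses.
It needs no spectral sequences and no knowledge of the homology of either space, and it shows that the inclusion is $(k+1)$-connected.
We also recover their sharper bound for $k=1$, and conclude that in a rectangle with both sides at least three, six empty squares suffice for the squares to have Artin's braid group.
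\end{abstract}

\section{Introduction}

A sliding puzzle needs room.
Johnson and Story showed in 1879 that half of the arrangements of the 15 Puzzle cannot be reached from the solved one \cite{JS}, yet once a second piece is taken out of the box every arrangement can be reached.
These are statements about the path-components of the \emph{ordered configuration space of $n$ unit squares in the $w$ by $h$ rectangle} $R_{w,h}$.
Recording the centers of the squares, we write this space as
\[
SF_n(R_{w,h}):=\Big\{(z_1,\dots,z_n)\in\big([1,w]\times[1,h]\big)^n \;\Big|\; \|z_i-z_j\|_\infty\ge1\text{ for }i\ne j\Big\},
\]
where $w$ and $h$ are positive integers.
It is a subspace of $F_n(\R^2)$, the ordered configuration space of $n$ points in the plane, and one can ask the same question about room in every degree.

\begin{question}
How large must the sides $w,h$ and the empty space $wh-n$ be for the inclusion of $SF_n(R_{w,h})$ into $F_n(\R^2)$ to be an isomorphism on $H_k$?
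\end{question}

Gonz\'alez, Kahle, and Wawrykow gave an answer in \cite[Theorem 1.3]{GKW}.
We give a short proof of their theorem, with the same hypotheses and a stronger conclusion.
Homology has integer coefficients throughout.

\begin{thm}\label{main}
\maintext
\end{thm}

\begin{remark}
The proof in \cite{GKW} compares several Mayer--Vietoris spectral sequences, and computes their differentials using bases of wheels and of Lie polynomials.
Ours is one induction, given in Section \ref{sec:main}.
Apart from textbook homotopy theory, its only outside input is the cubical model of \cite{ABKMS}, which is valid for all $n$, $w$, and $h$ and is also the starting point of \cite{GKW}.
\end{remark}

For $k=1$, the term $hk+2$ is removed in \cite[Theorem 1.5]{GKW}.
We prove this too, again at the level of homotopy.

\begin{thm}\label{six}
\sixtext
\end{thm}

The symmetric group acts freely on both spaces, so the inclusion of the quotients is $2$-connected as well.
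This confirms an isomorphism that Pham, Wawrykow, and Zweiback suggested on the basis of their calculations \cite{PWZ}.

\begin{cor}
If $w,h\ge3$ and $wh-n\ge6$, then the fundamental group of the unordered configuration space of $n$ unit squares in $R_{w,h}$ is Artin's braid group on $n$ strands.
\end{cor}

Both theorems are cases of the following conjecture.
As in \cite{GKW}, the cases with $k\ge2$ and $h\ge k+4$ are not settled here.

\begin{conj}[Alpert--Kahle--MacPherson {\cite[Section 6]{AKM2}}]
The inclusion is an isomorphism on $H_k$ whenever $w,h\ge k+2$ and $wh-n\ge(k+1)(k+2)$.
\end{conj}

\subsection{Stability in Configuration Spaces}

The stability theorems of McDuff \cite{McDuff} and Segal \cite{Segal} concern the effect of adding a point to a configuration.
Stability \emph{in the space direction}, as it is called in \cite{GKW}, concerns the effect of adding room while the number of squares stays fixed.
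We add room one grid square at a time and show that each addition is a highly connected map.
The plane enters only at the end, as the limit of large rectangles, so we never have to compute the stable homology.

\subsection{Disk and Square Configuration Spaces}

Alpert, Kahle, and MacPherson determined when disks in an infinite strip have the homology of points in the plane \cite{AKM1}.
For squares in a rectangle, Plachta showed that the inclusion is a homotopy equivalence when $w,h\ge n$ \cite{Plachta}.
Alpert, Bauer, Kahle, MacPherson, and Spendlove \cite{ABKMS} retracted $SF_n(R_{w,h})$ onto a discrete configuration space in the sense of Abrams \cite{Abrams}.
Fundamental groups of the unordered spaces were computed for rectangles that are very full or of height two in \cite{AG,AGK}, and their first homology was computed in general, by spectral sequences, in \cite{PWZ}.

Our argument owes several ideas to this literature.
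From \cite{GKW} we take the plan of changing the rectangle a column at a time, giving up $h$ empty squares for each degree, and exchanging the two sides when the width reaches $k+2$.
Inducting on the number of particles by recording which cell one of them occupies is the method of Abrams, Gay, and Hower \cite{AGH}.
Moving a particle along an edge unless another particle blocks it is the rule behind the gradient fields of Farley and Sabalka \cite{FS}, which were applied to a zigzag path through the grid in \cite{AGK}.
What we add is a relative form of this rule, together with a class of regions in which it can be iterated.

\subsection{Outline}

Section \ref{sec:model} recalls the cubical model and extends it to regions other than rectangles.
Section \ref{sec:collapse} contains our main tool, Proposition \ref{corner}.
A square on a corner of the region can step off that corner unless another square is in its way.
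The problem of vacating the corner therefore passes to a neighboring grid square, with one square fewer and the same empty space, up to a second problem that is one degree lower.
In Section \ref{sec:main} we follow this process until no squares remain, which proves Theorem \ref{main}.
Section \ref{sec:six} treats the lower-degree problem more economically when $k=1$, which proves Theorem \ref{six}.

\section{Square Configuration Space on a Board}\label{sec:model}

A \emph{board} is a finite set $K\subset\Z^2$, and its elements are \emph{sites}.
A \emph{tile} is a product $I\times J$ in which each factor consists of one integer or of two consecutive integers.
The convex hulls of the tiles contained in $K$ form a cube complex, which we also call $K$.
Sites joined by an edge are \emph{neighbors}.
We write $|K|$ for the number of sites, $K-c$ and $K+c$ for the result of deleting or adding a site $c$, and
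\[
B_{w,h}:=\{1,\dots,w\}\times\{1,\dots,h\}.
\]

For a cube complex $\Sigma$, let $DF_n(\Sigma)\subseteq\Sigma^n$ be the union of all products of $n$ pairwise disjoint closed cells; $DF_0(\Sigma)$ is a point.
A vertex of $DF_n(K)$ places $n$ labeled squares on distinct sites, and an edge slides one of them to an empty neighbor.

\begin{prop}[Alpert--Bauer--Kahle--MacPherson--Spendlove {\cite[Theorem 3.5]{ABKMS}}]\label{model}
The subspace $DF_n(B_{w,h})$ is a deformation retract of $SF_n(R_{w,h})$.
\end{prop}

For $\Sigma'\subseteq\Sigma$ we use the abbreviation
\[
(\Sigma,\Sigma')_n:=\big(DF_n(\Sigma),DF_n(\Sigma')\big).
\]
Recall that a pair $(X,Y)$, or the inclusion of $Y$ into $X$, is \emph{$q$-connected} if every map $(D^j,\partial D^j)\to(X,Y)$ with $0\le j\le q$ is homotopic, through maps of pairs, to a map into $Y$.
The inclusion is then an isomorphism on homotopy and homology in degrees below $q$, and a surjection in degree $q$.
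We need three elementary facts.

\begin{lem}\label{triple}
Let $Z\subseteq Y\subseteq X$.
\begin{enumerate}
\item[(a)] If $(X,Y)$ and $(Y,Z)$ are $q$-connected, then so is $(X,Z)$.
\item[(b)] If $(X,Z)$ is $q$-connected and $(Y,Z)$ is $(q-1)$-connected, then $(X,Y)$ is $q$-connected.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), push a disk into $Y$ and then into $Z$, keeping its boundary fixed.
For (b), first push its boundary into $Z$ within $Y$, and then push the whole disk into $Z$.
\end{proof}

\begin{lem}\label{zero}
Let $K'\subseteq K$ be boards.
If $K\setminus K'$ lies in a connected board $C\subseteq K$ with $|C\cap K'|\ge n$, then $(K,K')_n$ is $0$-connected.
\end{lem}

\begin{proof}
Consider a vertex with a square outside $K'$.
Some site of $C\cap K'$ is empty, and we choose a simple path in $C$ from the square to that site.
Advance the last square on the path to the end of the path, and then each earlier square to the place just vacated.
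This lowers the number of squares outside $K'$ by one.
Repeat.
\end{proof}

\begin{lem}\label{limit}
If $(B_{W,W},B_{w,h})_n$ is $q$-connected for all sufficiently large $W$, then the inclusion of $SF_n(R_{w,h})$ into $F_n(\R^2)$ is $q$-connected.
\end{lem}

\begin{proof}
Let $Q=\bigcup_W SF_n(R_{W,W})$.
Dilate a configuration of points by the least factor $\ge1$ that makes all $\ell^\infty$-distances at least $1$.
Then translate it right and up by the least nonnegative amounts that make all coordinates at least $1$.
Performed gradually, these two operations deformation retract $F_n(\R^2)$ onto $Q$.
So a disk with boundary in $SF_n(R_{w,h})$ can be pushed into $Q$, where by compactness it lies in $SF_n(R_{W,W})$ for all large $W$.
By Proposition \ref{model} and the hypothesis, it can be pushed further into $SF_n(R_{w,h})$.
\end{proof}

\section{Collapsing a Board}\label{sec:collapse}

In this section we determine the effect of an elementary collapse on a discrete configuration space.
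For a closed cell $\tau$ of $\Sigma$, let $\Sigma-\tau$ be the subcomplex of cells disjoint from $\tau$.
For a board, this amounts to deleting the sites of $\tau$.

\begin{lem}\label{collapse}
Let $\tau$ be a codimension-one face of a cell $\sigma$ of $\Sigma$, and a proper face of no other cell.
Let $\Sigma'$ be obtained by deleting the interiors of $\tau$ and $\sigma$, and let $n\ge1$ and $q\ge\dim\tau$.
If $(\Sigma-\tau,\Sigma-\sigma)_{n-1}$ is $(q-\dim\tau)$-connected, then $(\Sigma,\Sigma')_n$ is $q$-connected.
\end{lem}

\begin{proof}
Set $A=DF_{n-1}(\Sigma-\tau)$ and $A'=DF_{n-1}(\Sigma-\sigma)$.
In a cell of $DF_n(\Sigma)$ that is not in $DF_n(\Sigma')$, exactly one of the $n$ factors is $\tau$ or $\sigma$.
Let $Y$ be the union of $DF_n(\Sigma')$ with the $n$ disjoint copies of $\sigma\times A'$, one for each position of that factor.
Each copy meets $DF_n(\Sigma')$ in $\Lambda\times A'$, where $\Lambda=\sigma\cap\Sigma'$ is a deformation retract of $\sigma$.
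Hence $Y$ deformation retracts onto $DF_n(\Sigma')$.

The space $DF_n(\Sigma)$ is obtained from $Y$ by attaching $n$ disjoint copies of $\tau\times A$, each along
\[
(\partial\tau\times A)\cup(\tau\times A').
\]
Up to homotopy equivalence relative to $A'$, the complex $A$ is built from $A'$ with cells of dimension greater than $q-\dim\tau$ \cite[Corollary 4.16]{Hatcher}.
Multiplying these cells by $\tau$, we see that up to homotopy equivalence relative to $Y$, the complex $DF_n(\Sigma)$ is built from $Y$ with cells of dimension greater than $q$.
\end{proof}

Deleting a corner of a board takes at most two collapses.

\begin{prop}\label{corner}
Let $b$ and $c$ be neighbors in a board $K$, and let $n,q\ge1$.
Suppose that $(K-c,\,K-\{b,c\})_{n-1}$ is $q$-connected, and that either
\begin{enumerate}
\item[(i)] $b$ is the only neighbor of $c$, or
\item[(ii)] $c$ has exactly one other neighbor $a$, there is a $2\times2$ tile $\{a,b,c,d\}$ in $K$, and the pair $(K-\{a,c\},\,K-\{a,b,c,d\})_{n-1}$ is $(q-1)$-connected.
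\end{enumerate}
Then $(K,K-c)_n$ is $q$-connected.
\end{prop}

\begin{proof}
In case (ii), first collapse the $2\times2$ tile from its free edge $ac$.
In both cases, then collapse the edge $bc$ from its free vertex $c$.
The result is $K-c$.
The first collapse removes only cells containing $c$, so it does not change $K-c$ or $K-\{b,c\}$.
Now apply Lemma \ref{collapse} to each collapse, and use Lemma \ref{triple}(a).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

We restate the theorem for convenience.

\begin{T1}
\maintext
\end{T1}

Proposition \ref{corner} leads from rectangles to more ragged boards, so we prove a stronger statement that includes them.
A board of \emph{height $h$} is one contained in $\{1,2,\dots\}\times\{1,\dots,h\}$, with rows numbered from the bottom.
It is \emph{justified} if each of its rows is an initial segment of $\{1,2,\dots\}$.

\begin{defn}
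A \emph{$w$-board} is a justified board of height $h$ that contains $B_{w,h}$ and whose \emph{short} rows, meaning those of length exactly $w$, are consecutive.
There may be no short rows.
Its \emph{bank} is the set of its sites that lie outside $B_{w,h}$ and below every short row.
The \emph{distance} of a site $(x,y)$ of the bank is $(x-w-1)+(y-1)$, the number of steps from it to $(w+1,1)$.
See Figure \ref{fig}.
\end{defn}

\begin{figure}[h]
\[
\begin{array}{ccccc}
\bullet&\bullet&\circ&\circ&\\
\bullet&\bullet&&&\\
\bullet&\bullet&3&&\\
\bullet&\bullet&2&3&\\
\bullet&\bullet&1&2&\\
\bullet&\bullet&0&1&2
\end{array}
\qquad\qquad\qquad
\begin{array}{ccccc}
\bullet&\bullet&\circ&\circ&\\
\bullet&\bullet&&&\\
\bullet&\bullet&\circ&&\\
\bullet&\bullet&a&c&\\
\bullet&\bullet&d&b&\\
\bullet&\bullet&\circ&\circ&\circ
\end{array}
\]
\caption{A $2$-board of height $6$, with $B_{2,6}$ in black. On the left, the sites of the bank are labeled by distance. On the right, $c$ is the first site to be deleted.}
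\label{fig}
\end{figure}

For $q\ge1$ and $h>q$, set $N_q(q,h):=0$ and
\[
N_q(w,h):=wh-\max\{q(q+1),\,(q-1)h+2\}\qquad\text{for }w>q.
\]
With $q=k+1$, the bound on empty space in Theorem \ref{main} says that $n\le N_q(w,h)$.
We will use three properties of these numbers, which are checked in Lemma \ref{numbers} at the end of the section:
\begin{align}
N_q(w,h)&\le N_{q-1}(w-1,h)&&\text{if }w\ge q\ge2,\label{N1}\\
N_q(w,h)&= N_q(w-1,h)+h&&\text{if }w\ge q+2,\label{N2}\\
N_q(w,h)&\le N_q(h-1,w)+w&&\text{if }w=q+1.\label{N3}
\end{align}

\begin{thm}\label{general}
Let $w\ge q\ge1$, $h>q$, and $t\ge0$.
Let $K$ be a $w$-board of height $h$, and let $K'$ be a justified board with $B_{w,h}\subseteq K'\subseteq K$.
Suppose that every site of $K\setminus K'$ lies in the bank of $K$, at distance at least $t$.
If $n\le N_q(w,h)+t$, then $(K,K')_n$ is $q$-connected.
\end{thm}

\begin{proof}
We induct on $q$ and, for fixed $q$, on $n$, treating all $w$, $h$, and $t$ at once.
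We may assume that $n\ge1$ and $K'\ne K$.
Three pairs, labeled (A), (B), and (C), will be needed to be $(q-1)$-connected, and we check this in Step 4.

\medskip\noindent\emph{Step 1: reduction to a single site.}
Let $K_t\subseteq K'$ be obtained from $K$ by deleting all sites of the bank at distance at least $t$.
By Lemma \ref{triple}(b) and the $(q-1)$-connectivity of
\begin{equation}
(K',K_t)_n,\tag{A}
\end{equation}
it suffices to show that $(K,K_t)_n$ is $q$-connected.

Let $c=(x,y)$ be the site of the bank at greatest distance, taking the lowest one if there are several.
It has no neighbor above it or to its right, since such a neighbor would lie in the bank at greater distance.
Thus $K-c$ is justified.
If row $y$ becomes short, then it is the top row or lies directly below a short row.
So $K-c$ is a $w$-board, and its bank is that of $K$ without $c$.
Repeating this deletion leads from $K$ to $K_t$.
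It therefore suffices to show that $(K,K-c)_n$ is $q$-connected.
Increasing $t$ if necessary, we assume in Steps 2 and 3 that $c$ has distance exactly $t$.

\medskip\noindent\emph{Step 2: the case $t\ge1$.}
Let $b$ be the lower neighbor of $c$ if there is one, and its left neighbor otherwise.
If $x=w+1$, then $y\ge2$ and row $y-1$ is not short, so there is a lower neighbor.
In all cases, then, $b$ lies in the bank at distance $t-1$.
Moreover $b$ is the last site of its row in $K-c$, because $(x+1,y-1)$ would otherwise be a lower site of the bank at distance $t$.
Since $n-1\le N_q(w,h)+t-1$, induction on $n$ shows that $(K-c,K-\{b,c\})_{n-1}$ is $q$-connected.

If $b$ is the left neighbor, then Proposition \ref{corner}(i) applies.
If $b$ is the lower neighbor, put $a=(x-1,y)$ and $d=(x-1,y-1)$.
Then Proposition \ref{corner}(ii) applies, by the $(q-1)$-connectivity of
\begin{equation}
(K-\{a,c\},\,K-\{a,b,c,d\})_{n-1}.\tag{B}
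\end{equation}

\medskip\noindent\emph{Step 3: the case $t=0$.}
Now $c=(w+1,1)$, and its only neighbor is $b=(w,1)$.
Since $1\le n\le N_q(w,h)$, we have $w>q$.
Write $L=K-c$ and $B=B_{w,h}$.
By Proposition \ref{corner}(i), it suffices to show that $(L,L-b)_{n-1}$ is $q$-connected.

The bottom row of $L$ is short, so after a reflection exchanging top and bottom, $L$ is a $w$-board with bank $L\setminus B$.
By induction on $n$, the pair $(L,B)_{n-1}$ is $q$-connected.

The pair $(B,B-b)_{n-1}$ is also $q$-connected by induction on $n$.
If $w\ge q+2$, view $B$ as a $(w-1)$-board of height $h$ with the corner $b$ at distance $h-1$, and use \eqref{N2}.
If $w=q+1$, exchange the coordinates to view $B$ as an $(h-1)$-board of height $w$ with the corner $b$ at distance $w-1$, and use \eqref{N3}.

It follows that $(L,B-b)_{n-1}$ is $q$-connected.
Lemma \ref{triple}(b) completes this case, by the $(q-1)$-connectivity of
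\begin{equation}
(L-b,\,B-b)_{n-1}.\tag{C}
\end{equation}

\medskip\noindent\emph{Step 4: the pairs \textup{(A)}, \textup{(B)}, and \textup{(C)}.}
In each pair, both boards are justified and contain $B_{w-1,h}$, and the larger board has at most one row of length $w-1$.

Suppose that $q\ge2$, and regard the larger board as a $(w-1)$-board.
In (A) it has no short row.
In (B) only row $y$ can be short, and $b$ and $d$ lie in row $y-1$.
In (C) the short row is the bottom one, and we reflect to make it the top one.
Thus in each case the sites to be deleted lie in the new bank.
Their distances are at least $t$ in (A), at least $t-1$ in (B), and at least $0$ in (C).
By \eqref{N1} and induction on $q$, all three pairs are $(q-1)$-connected.

Suppose that $q=1$, so that $n\le wh+t-2$.
We use Lemma \ref{zero}.
The bank of $K$ has a site at every distance up to that of $c$.
So the smaller boards in (A), (B), and (C) have at least $wh+t$, $wh+t-3$, and $wh-1$ sites, respectively, which is enough in each case.
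The larger board contains the whole first column, and hence is connected, except possibly in (B) when $w=1$.
In that case $n\le t$, and we apply Lemma \ref{zero} with $C$ the union of the rows of $K$ below $c$.
This board is connected, and besides $b$ and $d$ it contains the $t-1$ further sites of a shortest path from $d$ to $(1,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $q=k+1$.
Theorem \ref{general} with $t=0$ shows that $(B_{w'+1,h},B_{w',h})_n$ is $q$-connected for all $w'\ge w$, since $N_q(w',h)\ge N_q(w,h)\ge n$.
If $W$ is large, then for all $h'\ge h$,
\[
N_q(h',W)\ge(q+1)W-\max\{q(q+1),(q-1)W+2\}\ge n.
\]
Exchanging the coordinates, we find that $(B_{W,h'+1},B_{W,h'})_n$ is $q$-connected as well.
Hence $(B_{W,W},B_{w,h})_n$ is $q$-connected for all large $W$, and Lemma \ref{limit} applies.
\end{proof}

Only the arithmetic is left.

\begin{lem}\label{numbers}
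The relations \eqref{N1}, \eqref{N2}, and \eqref{N3} hold whenever $h>q\ge1$.
\end{lem}

\begin{proof}
Both sides of \eqref{N1} vanish if $w=q$.
If $w>q$, then $(q-2)h+2\ge(q-2)(q+1)+2=q(q-1)$, so the right side of \eqref{N1} equals $wh-(q-1)h-2$, which is at least $N_q(w,h)$.
Relation \eqref{N2} is immediate from the definition.
Finally, $(q-1)(q+1)+2\le q(q+1)$ gives $N_q(v,q+1)=(v-q)(q+1)$ for all $v\ge q$.
So the right side of \eqref{N3} equals $(q+1)h-q(q+1)$, which is at least $N_q(q+1,h)$.
\end{proof}

\section{A Sharper Bound for $k=1$}\label{sec:six}

The term $hk+2$ arises because Step 4 gives up a whole column.
When the pair (B) only has to be $1$-connected, a direct argument avoids this loss and yields our second theorem.

\begin{T2}
\sixtext
\end{T2}

Again we prove a stronger statement.
With $h$ fixed, let $S_{w,r}$ be the board $B_{w,h}$ together with the sites $(w+1,1),\dots,(w+1,r)$.

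\begin{thm}\label{partial}
If $w,h\ge4$, $0\le r<h$, and $n\le wh+r-6$, then $(S_{w,r+1},S_{w,r})_n$ is $2$-connected.
\end{thm}

This implies Theorem \ref{six}.
For $h=3$, that theorem is a case of Theorem \ref{main}.
For $h\ge4$, Theorem \ref{partial} and Proposition \ref{model} show that $SF_n(R_{w,h})\hookrightarrow SF_n(R_{W,h})$ is $2$-connected for every $W\ge w$, and Theorem \ref{main} applies to $R_{W,h}$ once $W$ is large.

\begin{proof}
We induct on $n$, the case $n=0$ being trivial, and apply Proposition \ref{corner} at $c=(w+1,r+1)$.

If $r=0$, we need $(B_{w,h},B_{w,h}-(w,1))_{n-1}$ to be $2$-connected.
For $w\ge5$ this pair is a reflection of $(S_{w-1,h},S_{w-1,h-1})_{n-1}$, so induction applies.
For $w=4$ we exchange the coordinates and use Theorem \ref{general} with $t=3$, noting that $n-1\le4h-7=N_2(h-1,4)+3$.

If $r\ge1$, put $a=(w,r+1)$, $b=(w+1,r)$, and $d=(w,r)$.
The pair $(S_{w,r},S_{w,r-1})_{n-1}$ is $2$-connected by induction, so we only need $(S_{w,r}-a,\,S_{w,r}-\{a,b,d\})_{n-1}$ to be $1$-connected.
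Since $|S_{w,r}-a|-(n-1)\ge6$, this follows by applying Proposition \ref{notch} below with $W=w-1$, first to delete $b$ and then to delete $d$.
\end{proof}

\begin{prop}\label{notch}
Let $W\ge3$, $h\ge4$, and $1\le r<h$.
Let $K$ be a justified board of height $h$ in which the rows below row $r$ have length $W+2$, row $r$ has length $W+1$ or $W+2$, row $r+1$ has length $W$, and the remaining rows have length $W+1$.
Let $c$ be the last site of row $r$.
If $|K|-n\ge5$, then $(K,K-c)_n$ is $1$-connected.
\end{prop}

The idea is to search outward from $c$ for an empty site and to slide squares so as to bring it back to $c$.
For $E\subseteq K$, let $X(E)$ be the subcomplex of $DF_n(K)$ formed by the cells each of whose vertices has an empty site in $E$.
Thus $X(\{c\})=DF_n(K-c)$ and $X(K)=DF_n(K)$.

A \emph{door} of $E$ is an edge $uv$ of $K$ with $u\in E$ and $v\notin E$.
Two distinct doors $uv$ and $u'v'$ that share a site form a \emph{conflict}, and we write $\pi=\{u,v,u',v'\}$ for its three sites.
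The \emph{targets} of the conflict are the sites of $E\setminus\pi$ and, if $u=u'$ and $\pi$ lies in a $2\times2$ tile of $K$, the fourth site of that tile.
A site of $K\setminus(E\cup\pi)$ is \emph{trapped} if no path in $K\setminus\pi$ joins it to a target.

\begin{lem}\label{door}
Let $uv$ be a door of $E$.
If every conflict involving $uv$ traps fewer than $|K|-n-2$ sites, then $\big(X(E+v),X(E)\big)$ is $1$-connected.
\end{lem}

\begin{proof}
We call the edges of $X(E+v)$ \emph{slides}, and we call a vertex \emph{new} if it is not in $X(E)$.
At a new vertex, $E$ is full and $v$ is empty, so the slide from $u$ to $v$ leads into $X(E)$.
Call this slide the \emph{exit} of the vertex.
A slide is \emph{harmless} if, once extended by the exits of its new endpoints, it is homotopic in $X(E+v)$, relative to its ends, to a path in $X(E)$.
Exits and slides in $X(E)$ are harmless, and if three sides of a $2$-cell of $X(E+v)$ are harmless, then so is the fourth.
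It suffices to show that every slide is harmless.
So let $\epsilon$ be a slide, other than the exit, that starts at a new vertex and moves a square from $u'$ to $v'$.

Suppose first that $u'v'$ is disjoint from $uv$.
Then $\epsilon$ and the exit span a $2$-cell of $X(E+v)$.
Each of its sides other than $\epsilon$ is an exit or lies in $X(E)$, so $\epsilon$ is harmless.

Otherwise $u'=u$ or $v'=v$.
In the second case $u'\in E$, since $\epsilon$ ends in $X(E+v)$.
So $u'v'$ is a door in conflict with $uv$.
At least $|K|-n-2$ empty sites lie outside $\pi$, and one of them is not trapped.
Take a shortest path in $K\setminus\pi$ from an empty site to a target, and move the empty site along it one step at a time.
The set $E$ stays full except possibly at the last step.

Each step, together with the move from $u'$ to $v'$, spans a $2$-cell of $X(E+v)$.
Two opposite sides of this cell are consecutive copies of $\epsilon$.
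A third side is harmless by the disjoint case, and the fourth lies in $X(E)$ because $u'$ is empty along it.
It therefore suffices to consider the last copy of $\epsilon$, at which the target is empty.
If the target is in $E$, this copy lies in $X(E)$.
If not, the square at $u$ can move freely over the $2\times2$ tile containing $\pi$.
This motion is a $2$-cell whose sides are the last copy of $\epsilon$, an exit, and two slides along which $u$ is empty.
Hence $\epsilon$ is harmless.
\end{proof}

\begin{proof}[Proof of Proposition \ref{notch}]
List the sites of $K$ as follows: first row $r$ from right to left, and then rows $r-1,\dots,1,r+1,\dots,h$, each from left to right.
Let $v\ne c$ be a site and let $E$ be the set of earlier sites.
By Lemma \ref{door}, it suffices to find a door $uv$ whose conflicts each trap at most two sites.
If $v$ lies in row $y\ne r$, let $y'$ and $y''$ be the adjacent row numbers toward and away from $r$.
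The door, and its possible conflicts, are as follows.
\begin{enumerate}
\item If $v=(x-1,r)$, take $u=(x,r)$. Then $\pi=\{u,v,(x,r\pm1)\}$.
\item If $v=(x,y)$ with $y\ne r$ and $(x,y')\in K$, take $u=(x,y')$. Then $\pi=\{u,v,(x-1,y)\}$, or else $y=r-1$ and $\pi=\{u,v,(x,r+1)\}$.
\item Otherwise $v=(x,y)$ is the last site of its row, and we take $u=(x-1,y)$. Then $\pi=\{u,v,(x-1,y'')\}$.
\end{enumerate}

Let the \emph{core} be the union of the rows of $K$ and the columns of $B_{W,h}$ that miss $\pi$.
Since $\pi$ meets at most three rows and two columns, the core contains a row and a column, and so it is connected.
It is also joined to a target.
In cases 2 and 3 it contains a site of row $r$, which is a target.
In case 1 it contains the target $(W,r)$ if $x<W$; if $x\ge W$, it contains the first column, to which the target $(x-1,r\pm1)$ is joined along its row.

A trapped site therefore lies in a row that meets $\pi$, and either in a column that meets $\pi$ or beyond column $W$.
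A site of $K\setminus\pi$ whose row and column both meet $\pi$ is itself a target, so every trapped site lies beyond column $W$.
Among the rows meeting $\pi$, only one can have sites beyond column $W$ that are outside $E\cup\pi$: row $r\pm1$ in case 1, row $y$ in case 2, and row $y''$ in case 3.
Every row has length at most $W+2$, so at most two sites are trapped.
\end{proof}

\end{document}
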